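\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\CLE}{CLE}
\DeclareMathOperator{\SLE}{SLE}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\AL}{A_{\rm L}}
\newcommand{\AR}{A_{\rm R}}
\newcommand{\cAL}{\overline{A_{\rm L}}}
\newcommand{\cAR}{\overline{A_{\rm R}}}
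\newcommand{\cD}{\overline{\mathbb{D}}}

\title{Level lines of the Gaussian free field with\\
measure-valued boundary conditions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lupu and Wu proved that the envelope of a Poisson point process of Brownian
excursions and a conformal loop ensemble depends continuously on the boundary
measure. For $\kappa=4$ they showed that it is a level line of the Gaussian free
field, determined by the field. We give short proofs of these theorems. The Markov
property of the level line is passed to the limit directly, without driving
functions. Determination comes from a minimum principle for unions of local sets,
and holds for every non-negative boundary measure.
\smallbreak
\noindent\textbf{Keywords}: Gaussian free field (GFF), level line, local set,
conformal loop ensemble (CLE), Brownian excursion.
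\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this article is to simplify the proof of the main results of Lupu and
Wu~\cite{LW}. They build a random curve from Brownian excursions and a CLE, and
identify it with the level line of a GFF whose boundary condition is a measure.
The construction goes back to Werner and Wu~\cite{WeWu} for constant boundary
data, and was related to the GFF by Aru, Lupu and Sep\'ulveda~\cite{ALS} for
piecewise constant data. Like~\cite{LW}, we start from the result of~\cite{ALS}.
No result of~\cite{LW} is used.

We begin with the construction. Let $\D$ be the unit disc, and let $\AL$ and $\AR$
be the open arcs of $\partial\D$ on which $\Re z<0$ and $\Re z>0$. A
\emph{boundary measure} is a finite non-negative Radon measure $\nu$ on $\cAL$.
Write $\mu_{x,y}$ for the non-normalized measure on Brownian excursions from $x$
to $y$ in $\D$, and let $\Xi_\nu$ be a Poisson point process of intensity
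\[
\mu_\nu=\frac12\iint\mu_{x,y}\,d\nu(x)\,d\nu(y).
\]
Fix $\kappa\in[8/3,4]$ and take an independent $\CLE_\kappa$ in $\D$, understood
to be empty when $\kappa=8/3$. Its loops are continuous curves in $\D$, and only
finitely many of them have diameter above any given $\delta>0$~\cite{SW}. Let
$Z_\nu$ be the union of $\partial\D$, the excursions of $\Xi_\nu$, and the loops
that meet an excursion. Let $O_\nu$ be the component of $\D\setminus Z_\nu$
adjacent to $\AR$. The \emph{envelope} is
\[
\eta_\nu=\partial O_\nu\setminus\AR .
\]
Let $\psi_\nu:\D\to O_\nu$ be the conformal map that sends $\AR$ onto $\AR$ and
fixes $-i$, $1$ and $i$.

\subsection{Continuity of the envelope}

The first result is \cite[Proposition~1.1(2) and Theorem~1.2]{LW}.

\begin{theorem}\label{thm:cont}
Fix $\kappa\in[8/3,4]$. For every boundary measure $\nu$, the map $\psi_\nu$
a.s.\ extends continuously to $\cD$, and its restriction to $\cAL$ parameterizes
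$\eta_\nu$. If $\nu_n\to\nu$ weakly, then $\psi_{\nu_n}\to\psi_\nu$ in law for the
uniform topology on $\cD$.
\end{theorem}

We keep two ideas from~\cite{LW}: make the sets agree away from $\AL$, and use
uniform local connectedness. In~\cite{LW} the whole excursions are coupled so as
to converge almost surely, and local connectedness is then checked through a long
list of cases. Here nothing is coupled near $\AL$. It is enough to know that every
point of $Z_{\nu_n}$ close to $\AL$ is joined to $\cAL$ by a small path.

\subsection{The envelope as a level line when $\kappa=4$}

Let $\Phi$ be a zero-boundary GFF in $\D$, with covariance
$G_\D(z,w)\sim\frac1{2\pi}\log\frac1{|z-w|}$, and let $\lambda=\sqrt{\pi/8}$. We
identify $\nu$ with its harmonic extension $\nu(z)=\int H_\D(z,x)\,d\nu(x)$, where
$H$ denotes the Poisson kernel. A \emph{chord} is a continuous simple curve from
$-i$ to $i$ in $\cD\setminus\AR$. For an initial segment $K=\eta[0,t]$ of a chord
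and $z\in\D\setminus K$, set
\begin{equation}\label{eq:nuK}
\nu_K(z)=\int_{\partial\D\setminus K}H_{\D\setminus K}(z,x)\,d\nu(x)
+2\lambda\,\PP_z(B\text{ exits }\D\setminus K\text{ through the left side of }K),
\end{equation}
where $B$ is a Brownian motion. This function is harmonic and satisfies
$0\le\nu_K\le\nu+2\lambda$.

\begin{definition}\label{def:ll}
A random chord $\eta$ coupled with $\Phi$ is a \emph{level line} of $\Phi+\nu$ if
the following holds for every stopping time $\tau$ of $\eta$. Given
$K=\eta[0,\tau]$, the restriction of $\Phi+\nu$ to $\D\setminus K$ is the sum of
$\nu_K$ and a zero-boundary GFF in $\D\setminus K$.
\end{definition}

We allow $K$ to be the whole chord. The envelopes considered below satisfy
$\nu(\eta)=0$, so it does not matter whether $K$ is removed from the domain of
integration in~\eqref{eq:nuK}. For such chords, Definition~\ref{def:ll} is
equivalent to the one in~\cite{LW}, by Lemma~\ref{lem:times}.

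Level lines were introduced in~\cite{Dub,SS}. They were studied in~\cite{WaWu}
for piecewise constant boundary data, and in~\cite{PW} for regulated data bounded
away from zero. We rely on the following result,
\cite[Proposition~5.11]{ALS}.

\begin{theorem}[Aru--Lupu--Sep\'ulveda]\label{thm:ALS}
Fix $\kappa=4$. Suppose that $u$ has a strictly positive density on $\AL$ which is
piecewise constant, with finitely many pieces. Then $\eta_u$ is a.s.\ a chord, and
it can be coupled with $\Phi$ as a level line of $\Phi+u$.
\end{theorem}

The condition imposed in~\cite{LW} on the atoms is that
\begin{equation}\label{eq:atoms}
\int_{\Im y>\Im x}\frac{d\nu(y)}{|y-x|^2}
=\int_{\Im y<\Im x}\frac{d\nu(y)}{|y-x|^2}=\infty
\qquad\text{for every atom $x$ of $\nu$.}
\end{equation}
The next two theorems contain \cite[Theorems~1.7 and~1.8]{LW}, where $\nu$ is
assumed throughout to satisfy~\eqref{eq:atoms} and to have support $\cAL$.

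\begin{theorem}\label{thm:coupling}
Fix $\kappa=4$ and a boundary measure $\nu$ satisfying~\eqref{eq:atoms}. Then
$\eta_\nu$ is a.s.\ a chord with $\nu(\eta_\nu)=0$, and it can be coupled with
$\Phi$ as a level line of $\Phi+\nu$. If the support of $\nu$ is $\cAL$, then
$\eta_\nu$ a.s.\ has a continuous driving function.
\end{theorem}

\begin{theorem}\label{thm:det}
Let $\nu$ be any boundary measure. A level line of $\Phi+\nu$ is a.s.\ determined
by $\Phi$, and any two level lines of $\Phi+\nu$ a.s.\ coincide.
\end{theorem}

To our knowledge the only earlier proof is that of~\cite{LW}, and we now compare
the two. As in~\cite{PW,LW}, we obtain Theorem~\ref{thm:coupling} by piecewise
constant approximation. In~\cite{LW} the limit is identified through convergence
of capacities, driving functions and conformal radii, together with a
characterization of level lines by Brownian motions. We take the limit in the
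conditional characteristic function of the field, in the spirit of
\cite[Section~4.3]{SS}. This needs a single deterministic continuity lemma, and
the Loewner equation plays no role in it.

The proof of determination in~\cite{LW} adapts~\cite{PW}. It uses reversed level
lines, two boundary-avoidance lemmas and a monotonicity lemma, all under a
positive lower bound on $\nu$. A further approximation then removes the bound. We
replace these steps by a minimum principle (Lemma~\ref{lem:min}): if two
conditionally independent local sets have non-negative harmonic functions, then
so does their union. To the right of one level line the field has mean zero, and
this leaves no room for a second level line. That last step, a comparison of
conditional moments, is modelled on Aru, Sep\'ulveda and
Werner~\cite[Section~2]{ASW}. They also point out that the harmonic function of a
union is hard to control. We do not know of an earlier statement of
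Lemma~\ref{lem:min}.

Theorem~\ref{thm:cont} is proved in Sections~\ref{sec:constr}
and~\ref{sec:cont}, and Theorems~\ref{thm:coupling} and~\ref{thm:det} in
Section~\ref{sec:ll}. We do not revisit the other results of~\cite{LW}, such as
the convergence of driving functions and the equation they satisfy.

\section{Preliminaries}

\subsection{Local connectedness and conformal maps}\label{sub:lc}

A \emph{Peano continuum} is a compact, connected, locally connected set, for
example the range of a curve. We use two classical facts
\cite[Chapter~VIII]{Nad}. First, a compact connected set is a Peano continuum if
and only if, for each $\delta>0$, it is a finite union of connected sets of
diameter less than $\delta$. Second, in a Peano continuum, for each $\delta>0$
there is $r>0$ such that points at distance less than $r$ are joined by a path of
diameter less than $\delta$. We call a family of closed sets \emph{uniformly
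locally connected} if all its members have this second property with the same
$r=r(\delta)$.

\begin{theorem}[{\cite[Theorems~1.8 and~2.1, Corollary~2.4]{Pom}}]\label{thm:pom}
Let $O,O_n\subset\D$ be simply connected domains containing $w$. Let
$\varphi,\varphi_n$ be the conformal maps from $\D$ onto them that send $0$ to $w$
with positive derivative.
\begin{enumerate}[label=(\arabic*)]
\item If $\C\setminus O$ is locally connected, then $\varphi$ extends continuously
to $\cD$.
\item Suppose that each point of $O$ has a neighbourhood contained in $O_n$ for
all large $n$, that each point of $\partial O$ is a limit of points
$p_n\in\partial O_n$, and that the sets $\C\setminus O_n$ are uniformly locally
connected. Then $\varphi_n\to\varphi$ uniformly on $\cD$.
\end{enumerate}
\end{theorem}

The connectedness hypotheses may be checked on any sets $Z$ with
$\partial O\subset Z\subset\C\setminus O$. Indeed, join two nearby points of
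$\C\setminus O$ by a segment. If it meets $\overline O$, replace the part between
its first and last points in $\overline O$ by a small path in $Z$.

\subsection{Brownian excursions}

Curves are taken up to reparameterization, with the uniform metric. For
$\eps\in(0,1)$, set
\[
\D_\eps=\{z\in\D:\dist(z,\AL)>\eps\},\qquad N_\eps=\D\setminus\overline{\D_\eps}.
\]
If a curve $\gamma$ visits $\D_\eps$, let $\gamma^\eps$ be its part between the
first and the last visit. The following properties are standard; see
\cite[Sections~5.2 and~5.5]{Law} and \cite[Proposition~3.7]{ALS}.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} Under $\mu_{x,y}$, almost every curve meets $\partial\D$ only at
its two ends. For $x\ne y$ the total mass is $1/(\pi|x-y|^2)$, and the normalized
measures are carried to one another by M\"obius maps and by time reversal.
\item\label{E2} Let $F$ be a bounded continuous function of a curve, vanishing on
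all curves of small enough diameter. Then $(x,y)\mapsto\mu_{x,y}(F)$ is finite and
continuous on $\partial\D\times\partial\D$. (On the diagonal this is the
definition of $\mu_{x,x}$ as a limit, combined with rotation invariance.)
\item\label{E3} For $x,y\in\cAL$, the image of $\mu_{x,y}$ under
$\gamma\mapsto\gamma^\eps$ is
$\iint H_{N_\eps}(x,z)H_{N_\eps}(y,w)\,\mu_{z,w}\,|dz|\,|dw|$. Here $z,w$ range
over $\partial\D_\eps\cap\D$, $H_{N_\eps}$ is the boundary Poisson kernel, and
$\mu_{z,w}$ is the measure on Brownian paths from $z$ to $w$ in $\D$.
\end{enumerate}
By~\ref{E2}, $\Xi_\nu$ has only finitely many excursions of diameter above any
given $\delta>0$.

\subsection{Chords and Loewner chains}\label{sub:chords}

For a chord $\eta$, let $O(\eta)$ be the inside of the Jordan curve $\eta\cup\AR$,
and let $L(\eta)=\D\setminus\overline{O(\eta)}$. Each component of $\eta\cap\D$ is
a crosscut that cuts off an open arc of $\AL$. The chord is simple and runs from
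$-i$ to $i$, so it does not visit that arc. The Jordan domains cut off in this way
are the components of $L(\eta)$. In particular, the boundary of each of them
contains only two points of $\eta\cap\partial\D$.

We measure time along a chord by the following variant of a Whitney map:
\[
\ell(K)=\int_\D\big(|z+i|-\dist(z,K)\big)\,dz .
\]
It is continuous for the Hausdorff metric and strictly increasing along any
chord. Let $K_s$ be the initial segment with $\ell(K_s)=s$, or the whole chord if
$s\ge\ell(\eta)$. Since $K_s$ determines the earlier segments,
$\mathcal F_s=\sigma(K_s)$ is a filtration. Stopping times refer to
$(\mathcal F_{s+})$. Half-plane capacity is an adapted time change of this clock,
so it gives the same stopped segments, except that the whole chord may have
infinite capacity.

Driving functions are defined after a M\"obius map from $(\D,-i,i)$ to
$(\HH,0,\infty)$. We use only the following criterion
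\cite[Proposition~6.12]{MS}. Let $\gamma:[0,T)\to\overline\HH$ be a continuous
non-crossing curve from $0$. Suppose that, for each $t$, the set $\gamma(t,T)$
lies in the closure of the unbounded component of $\HH\setminus\gamma[0,t]$, and
$\{s>t:\gamma(s)\in\gamma[0,t]\cup\R\}$ has empty interior. Then $\gamma$ can be
parameterized by capacity and has a continuous driving function. For a chord, the
first condition holds because $\eta\subset\partial O(\eta)$. The second holds as
soon as $\eta$ contains no arc of $\AL$.

\subsection{Gaussian free field and local sets}

Write $X=\Phi+\nu$. A random closed set $A\subset\cD$ is a \emph{local set} of $X$
if there is a random distribution $X_A$, equal on $\D\setminus A$ to a harmonic
function $h_A$, such that given $(A,X_A)$ the field $X-X_A$ is a zero-boundary GFF
in $\D\setminus A$. All our local sets are connected and contain $-i$, so the
components of their complements in $\D$ are simply connected.

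\begin{theorem}[{\cite[Lemma~3.10]{SS}}]\label{thm:union}
Let $A$ and $A'$ be such local sets, conditionally independent given $X$. There is
a random harmonic function $h$ on $V=\D\setminus(A\cup A')$ such that, given
$(A,A',h)$, the restriction of $X$ to $V$ is $h$ plus a zero-boundary GFF in $V$.
\end{theorem}

Let $U$ be an open set with simply connected components, and let $\CR(w,U)$ be the
conformal radius at $w$ of the component of $w$. By Koebe's theorems, there is a
universal constant $C_0$ such that, with $d=\dist(w,\partial U)$,
\begin{equation}\label{eq:koebe}
\CR(w,U)\le4d,\qquad G_U(w,y)\le C_0\quad\text{if }|y-w|\ge d .
\end{equation}
Fix a smooth radial probability density supported in the disc of radius $1/2$. Let
$\xi_{w,r}$ be the average of the field against this density, scaled by $r$ and
centred at $w$. Suppose the field is a GFF in $U$ plus a harmonic function $h$,
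and $\dist(w,\partial U)\ge r$. Then $\xi_{w,r}$ is Gaussian with mean $h(w)$ and
variance $\frac1{2\pi}\log(\CR(w,U)/r)+\text{const}$. Passing from $U$ to a
smaller such set $V$ lowers the variance by
\begin{equation}\label{eq:Delta}
\Delta_{U,V}(w)=\frac1{2\pi}\log\frac{\CR(w,U)}{\CR(w,V)}
=\E_w\big[G_U(w,B_{\tau_V})\big],
\end{equation}
where $\tau_V$ is the exit time of $V$.

\section{Construction of the curves}\label{sec:constr}

\subsection{The envelope is a curve}

\begin{lemma}\label{lem:peano}
Almost surely, $Z_\nu\setminus\AR$ and $Z_\nu$ are Peano continua.
\end{lemma}

\begin{proof}
Let $P$ be a Peano continuum, and let $P_j$ be Peano continua that meet $P$ and
whose diameters tend to $0$. Their union with $P$ is compact and connected. Given
$\delta$, write $P$ and the finitely many $P_j$ of diameter at least $\delta$ as
finite unions of connected sets of diameter less than $\delta$. Add each remaining
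$P_j$ to one of these sets that it meets. The resulting sets are connected and
have diameter at most $3\delta$, so the union is a Peano continuum. Now start from
$\cAL$ and attach first the excursions, then the loops, then $\cAR$.
\end{proof}

Thus $O_\nu$ is well defined and simply connected. It has $\AR$ as a free boundary
arc, and $\partial O_\nu\subset Z_\nu$. By Theorem~\ref{thm:pom}(1), $\psi_\nu$
extends continuously to $\cD$. Each point of $\AR$ has a single preimage, so
$\psi_\nu(\cAL)=\eta_\nu$. This is the first assertion of Theorem~\ref{thm:cont}.

\subsection{Comparison away from the boundary}

The next lemma rests on the same decomposition as \cite[Proposition~3.9 and
Lemma~4.2]{LW}.

\begin{lemma}\label{lem:tv}
Fix $\eps\in(0,1)$. The law of $Z_\nu\cap\D_\eps$ is continuous in $\nu$, from the
weak topology to total variation. It is absolutely continuous with respect to the
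law of $Z_{\nu'}\cap\D_\eps$ for any $\nu'\neq0$.
\end{lemma}

\begin{proof}
It suffices to prove this given the CLE. Choose $\eps'<\eps$ such that every loop
meeting $\D_\eps$ is contained in $\D_{\eps'}$. Then $Z_\nu\cap\D_\eps$ is a
function of the Poisson process $\{\gamma^{\eps'}:\gamma\in\Xi_\nu\}$.

Let $\phi$ map the Jordan domain $N=N_{\eps'}$ conformally onto $\D$, so that
$H_N(x,z)=|\phi'(x)\phi'(z)|/(\pi|\phi(x)-\phi(z)|^2)$. Since $\partial N$ is
analytic near $\cAL$, the ratio $k(x,z)=H_N(x,z)/H_N(-1,z)$ is continuous and
positive on the compact set $\cAL\times\overline{\partial\D_{\eps'}\cap\D}$. Put
$k_\nu(z)=\int k(x,z)\,d\nu(x)$, and let $m$ be the image of $\mu_{-1,-1}$ under
$\gamma\mapsto\gamma^{\eps'}$, a finite measure. By~\ref{E3}, the intensity of our
Poisson process has density $\frac12k_\nu(z)k_\nu(w)$ with respect to $m$, where
$z,w$ are the ends of the path. This density is positive when $\nu\ne0$, and it
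converges boundedly when $\nu_n\to\nu$. Both assertions therefore hold for the
intensities. As these are finite, both hold for the Poisson processes.
\end{proof}

\subsection{Boundary points and simplicity}

\begin{lemma}\label{lem:null}
If $\nu$ satisfies~\eqref{eq:atoms}, then $\nu(\eta_\nu)=0$ a.s.
\end{lemma}

\begin{proof}
By Fubini's theorem it is enough to show that $\PP(x\in\eta_\nu)=0$ for $\nu$-a.e.\
$x$. We have $x\notin\eta_\nu$ as soon as $Z_\nu$ contains a path through $\D$
whose ends lie on $\cAL$, strictly on either side of $x$.

Let $q:(0,a)\to\cAL$ be a monotone map carrying Lebesgue measure to $\nu$. For
a.e.\ $s$, the map $q$ is differentiable at $s$, and so
$|q(t')-q(t)|\le C_s(t'-t)$ whenever $t<s<t'$. If $x=q(s)$ is not an atom, then
$q(t)\neq x$ for $t\ne s$. The excursions with ends on either side of $x$ then
have total intensity
\[
\int_0^s\!\!\int_s^a\frac{dt'\,dt}{\pi|q(t')-q(t)|^2}
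\ge\frac1{\pi C_s^2}\int_0^s\!\!\int_s^a\frac{dt'\,dt}{(t'-t)^2}=\infty ,
\]
so there is a.s.\ such an excursion.

If $x$ is an atom, we use two excursions, as in \cite[Lemma~3.6]{LW}.
By~\eqref{eq:atoms}, infinitely many excursions join $x$ to a point above it, and
infinitely many join $x$ to a point below it. Form infinitely many disjoint pairs,
each with one excursion of each kind. Given their ends, the pairs are independent.
By M\"obius invariance the two members of a pair meet in $\D$ with a probability
that does not depend on the ends, and this probability is positive because
Brownian paths can cross. So in some pair they meet, and their union contains the
required path.
\end{proof}

\begin{lemma}\label{lem:simple}
If $\kappa=4$ and $\nu$ satisfies~\eqref{eq:atoms}, then $\eta_\nu$ is a.s.\ a
chord.
\end{lemma}

\begin{proof}
Suppose that $\psi_\nu(a)=\psi_\nu(b)=p$ for distinct $a,b\in\partial\D$. Then
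$p\in\eta_\nu$, and the image of the segment $[a,b]$ is a Jordan curve
$\Gamma\subset O_\nu\cup\{p\}$. Its inside $I\subset\D$ contains the image of one
side of the segment. Since $\psi_\nu$ is not constant on any arc of $\partial\D$,
the set $I$ contains a point of $\partial O_\nu$, and hence of $Z_\nu$.

Suppose $p\in\partial\D$. A loop of $Z_\nu$ that meets $I$ is contained in $I$, so
some excursion meets $I$. It can leave $I$ only through $p$, so both its ends are
at $p$. Almost surely such excursions occur only at atoms of $\nu$. This
contradicts Lemma~\ref{lem:null}.

Suppose $p\in\D$. For some rational $\eps$, the set $Z_\nu\cap\D_\eps$ then has
the following property: some Jordan curve in $\D_\eps$ meets it in exactly one
point, surrounds another of its points, and can be joined to $\AR$ by a path in
$\D_\eps$ that avoids it. If $Z_u\cap\D_\eps$ has this property, then a single
point disconnects $\C\setminus O_u$. For $u$ with constant density this has
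probability zero, because $O_u$ is a Jordan domain by Theorem~\ref{thm:ALS}. By
Lemma~\ref{lem:tv}, it has probability zero for $\nu$ too.
\end{proof}

\section{Continuous dependence on the boundary measure}\label{sec:cont}

\subsection{The sets near the boundary}

Let $\omega(Z,\eps)$ be the infimum of the numbers $\delta$ such that every point
of $Z$ within distance $\eps$ of $\AL$ is joined to $\cAL$ by a path in $Z$ of
diameter less than $\delta$.

\begin{lemma}\label{lem:omega}
If $\nu_n\to\nu$ weakly and $\eps_n\to0$, then $\omega(Z_{\nu_n},\eps_n)\to0$ in
probability.
\end{lemma}

\begin{proof}
Condition on the CLE. The largest diameter $d_n$ of a loop that comes within
$\eps_n$ of $\AL$ tends to $0$. Put $\eps_n'=\eps_n+d_n$ and fix $\delta>0$. Let
$F_\eps$ be the set of curves that have a point within $\eps$ of $\partial\D$
splitting them into two pieces, each of diameter at least $\delta$. The sets
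$F_\eps$ are closed and have finite $\mu_\nu$-measure. As $\eps\downarrow0$ they
decrease to a null set, by~\ref{E1}. By~\ref{E2} and the portmanteau theorem,
\[
\limsup_n\mu_{\nu_n}(F_{\eps'_n})\le\inf_{\eps>0}\mu_\nu(F_\eps)=0 .
\]
So, with probability tending to $1$, every point of an excursion within $\eps_n'$
of $\AL$ is joined to $\cAL$ by a piece of that excursion of diameter less than
$\delta$. A point within $\eps_n$ of $\AL$ on a loop of $Z_{\nu_n}$ is joined to
such a point along its loop. Points of $\partial\D$ are joined to $\cAL$ along
$\partial\D$. Hence $\omega(Z_{\nu_n},\eps_n)\le\delta+\eps_n'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cont}}

\begin{lemma}\label{lem:det}
Let $Z_n$ and $Z$ be deterministic sets with
$\partial\D\subset Z_n,Z\subset\cD$ that satisfy the conclusion of
Lemma~\ref{lem:peano}. Let $O_n,O$ and $\psi_n,\psi$ be the associated domains and
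maps. Suppose that
\[
\eps_n\to0,\qquad \omega(Z_n,\eps_n)\to0,\qquad
Z_n\cap\D_{\eps_n}=Z\cap\D_{\eps_n}\ \text{ for large }n .
\]
Then $\psi_n\to\psi$ uniformly on $\cD$.
\end{lemma}

\begin{proof}
We check the hypotheses of Theorem~\ref{thm:pom}(2). A closed disc in $O$,
together with a path in $O$ joining it to $\AR$, lies at positive distance from
$\AL$. For large $n$ this set misses $Z_n\cap\D$, so the disc lies in $O_n$. A
point $p\in\partial O$ belongs to $Z_n$ for large $n$, and $\dist(p,O_n)\to0$ by
what we have just shown. Hence $\dist(p,\partial O_n)\to0$.

Next we show that the $Z_n$ are uniformly locally connected. Given $\delta$,
choose $r<\delta$ such that points of $Z$ at distance less than $3r$ are joined in
$Z$ by a path of diameter less than $\delta$. Finitely many $n$ may be ignored, so
assume $\omega(Z_n,\eps_n)<r$. Let $z,z'\in Z_n$ with $|z-z'|<r$. Each of them
either lies in $Z$ or is joined to $\cAL$ in $Z_n$ by a path of diameter less than
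$r$. This gives two points of $Z\cap Z_n$ at distance less than $3r$, which we
join by a path in $Z$ of diameter less than $\delta$. If the path stays further
than $\eps_n$ from $\AL$, it lies in $Z_n$. Otherwise, it lies in $Z_n$ up to its
first point within $\eps_n$ of $\AL$, and from its last such point on. Join these
two points to $\cAL$ by paths in $Z_n$ of diameter less than $r$, and connect the
ends along $\cAL$. In either case $z$ and $z'$ are joined in $Z_n$ by a path of
diameter less than $6\delta$.

Thus $\varphi_n\to\varphi$ uniformly on $\cD$ for the maps normalized at a point
$w\in O$. Write $\psi_n=\varphi_n\circ m_n$, where $m_n$ is an automorphism of
$\D$. Along any subsequence on which $m_n(-i)$, $m_n(1)$ and $m_n(i)$ converge,
the limits are distinct, since $\varphi$ maps them to $-i$, $1$ and $i$. So $m_n$
converges to an automorphism $m$, and $\psi_n\to\varphi\circ m$ uniformly. The
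limit fixes $-i,1,i$ and maps $\cAR$ into itself. By Schwarz reflection it is
strictly monotone on $\AR$. It therefore maps $\AR$ onto $\AR$ and equals $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
By Lemma~\ref{lem:tv}, we can let $\eps_n\to0$ so slowly that the total variation
distance between the laws of $Z_{\nu_n}\cap\D_{\eps_n}$ and
$Z_\nu\cap\D_{\eps_n}$ tends to $0$. Couple each $Z_{\nu_n}$ with $Z_\nu$ so that
these two sets are equal with probability tending to $1$. By
Lemma~\ref{lem:omega} and the Borel--Cantelli lemma, every subsequence has a
further subsequence along which Lemma~\ref{lem:det} applies almost surely. So
$\psi_{\nu_n}\to\psi_\nu$ in probability.
\end{proof}

\section{Identification with level lines for $\kappa=4$}\label{sec:ll}

\subsection{Proof of Theorem~\ref{thm:coupling}}

For an initial segment $K$ of a chord and $f\in C_c^\infty(\D\setminus K)$, set
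\[
M^\nu_K(f)=\exp\Big(i(\nu_K,f)-\frac12\iint f(z)G_{\D\setminus K}(z,w)f(w)\,dz\,dw\Big).
\]
Note that $|M_K^\nu(f)|\le1$. The Markov property in Definition~\ref{def:ll} says
exactly that, for all $f\in C_c^\infty(\D)$,
\begin{equation}\label{eq:M}
\E\big[e^{i(\Phi+\nu,f)}\,\big|\,K\big]=M^\nu_K(f)
\quad\text{a.s.\ on }\{K\cap\supp f=\emptyset\}.
\end{equation}

\begin{lemma}\label{lem:M}
Let $\eta_n,\eta$ be deterministic chords, parameterized by $[0,1]$, with
$\eta_n\to\eta$ uniformly. Let $t_n\to t$, and let $\nu_n\to\nu$ weakly with
$\nu(\eta)=0$. Put $K_n=\eta_n[0,t_n]$ and $K=\eta[0,t]$. Then
$M^{\nu_n}_{K_n}(f)\to M^\nu_K(f)$ for every $f\in C_c^\infty(\D\setminus K)$.
\end{lemma}

\begin{proof}
Fix $z\in\D\setminus K$. Let $B$ be a Brownian motion from $z$, stopped at its
exit time $\zeta$ from $\D$. Let $T$ and $T_n$ be its hitting times of $K$ and
$K_n$, with $\inf\emptyset=\infty$. Almost surely,
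\begin{equation}\label{eq:T}
\liminf T_n\ge T,\qquad T_n\to T\ \text{ if }T<\zeta .
\end{equation}
The first claim follows from the Hausdorff convergence of $K_n$ to $K$. For the
second, just after time $T$ the path makes arbitrarily small closed loops around
$B_T$. For large $n$, the connected set $K_n$ has points both inside and outside
any one of these loops, so it meets that loop. The same proof applies when $B$ is
conditioned on its exit point, and to any compact connected sets that meet
$\partial\D$ and converge to $K$.

\emph{The Green's function.} We have
$\int G_{\D\setminus K}(z,w)f(w)\,dw=\frac12\E_z\int_0^{T\wedge\zeta}f(B_s)\,ds$,
and $T_n\wedge\zeta\to T\wedge\zeta$ by~\eqref{eq:T}. So the quadratic term in
$M$ converges by dominated convergence. Since $(\nu_n)_{K_n}\le\nu_n+2\lambda$, it
remains to show that both terms of~\eqref{eq:nuK} converge at $z$.

\emph{The boundary term.} Let $B^x$ be $B$ conditioned to exit at $x$. The term
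equals $\int g\,d\nu$, where $g(x)=H_\D(z,x)\,\PP(B^x\text{ misses }K)$. Define
$g_n$ in the same way from $K_n$. Let $x_n\to x\notin K$, and let $R_n$ be the
automorphism of $\D$ that fixes $z$ and sends $x_n$ to $x$. Then
$\PP(B^{x_n}\text{ misses }K_n)=\PP(B^x\text{ misses }R_n(K_n))$, and
$R_n(K_n)\to K$. As $x\notin K$, the path $B^x$ either misses $K$ or hits it
before time $\zeta$. So~\eqref{eq:T} gives $g_n(x_n)\to g(x)$. The $g_n$ are
uniformly bounded and $\nu(K)=0$. Skorokhod's representation of $\nu_n\to\nu$ now
gives $\int g_n\,d\nu_n\to\int g\,d\nu$.

\emph{The left side.} Up to a null event, $B$ exits through the left side of $K$
when $T<\zeta$ and $B$ is in $L(\eta)$ just before $T$. Call this event $\Lambda$,
and define $\Lambda_n$ likewise. We show that
$\mathbf 1_{\Lambda_n}\to\mathbf 1_\Lambda$ a.s. This is clear if $T=\infty$.
Otherwise $B_T\ne\eta(t)$ a.s., so $B_T\notin\eta[t,1]$. Choose $s<T\le s'$ such
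that $B[s,s']$ misses $\eta[t,1]$, with $T<s'<\zeta$ if $T<\zeta$, and
$s'=\zeta$ otherwise. For large $n$, the set $B[s,s']$ misses $\eta_n[t_n,1]$, and
$s<T_n\wedge\zeta\le s'$. So $B$ does not touch $\eta_n$ during
$[s,T_n\wedge\zeta)$. Also, $B_s$ is on the same side of $\eta_n$ as of $\eta$,
because the winding numbers of $\eta_n\cup\AR$ about $B_s$ converge. If
$B_s\in O(\eta)$, then neither $\Lambda$ nor $\Lambda_n$ occurs. If
$B_s\in L(\eta)$ and $T<\zeta$, then both occur. In the remaining case, $B_\zeta$
is a point of $\eta\cap\partial\D$ on the boundary of a component of $L(\eta)$.
There are only countably many such points (Section~\ref{sub:chords}), so this case
has probability zero.
\end{proof}

\begin{lemma}\label{lem:times}
Let $\eta$ be a random chord coupled with $\Phi$, with $\nu(\eta)=0$ a.s. Each of
the following implies that $\eta$ is a level line of $\Phi+\nu$:
\begin{enumerate}[label=(\alph*)]
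\item \eqref{eq:M} holds at every stopping time that occurs before $\eta$ reaches $i$;
\item \eqref{eq:M} holds for $K=K_s$, for every deterministic $s\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:M} with $\eta_n=\eta$ and $\nu_n=\nu$, the map
$s\mapsto M^\nu_{K_s}(f)$ is continuous as long as $K_s$ misses $\supp f$. Assume
(a), and let $\tau_k$ be the first time that $\eta$ comes within $1/k$ of $i$. The
segments $K_{s\wedge\tau_k}$ increase to $K_s$ and generate $\sigma(K_s)$, so
martingale convergence gives (b).

Assume (b). Let $\tau$ be a stopping time, and let $\tau_k\downarrow\tau$ be its
dyadic approximations from strictly above. Let $E\in\sigma(K_\tau)$, and put
$E_k=E\cap\{K_{\tau_k}\cap\supp f=\emptyset\}$. Summing over the values of
$\tau_k$ gives $\E[e^{i(\Phi+\nu,f)};E_k]=\E[M^\nu_{K_{\tau_k}}(f);E_k]$. Letting
$k\to\infty$ gives~\eqref{eq:M} for $K_\tau$.
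\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
By Lemmas~\ref{lem:null} and~\ref{lem:simple}, $\eta_\nu$ is a chord with
$\nu(\eta_\nu)=0$. If $\nu$ has full support, it follows that $\eta_\nu$ contains
no arc of $\AL$. It then has a continuous driving function, by
Section~\ref{sub:chords}.

Cut $\cAL$ into $n$ arcs of equal length, and let $u_n$ have density
$\nu(J)/|J|+1/n$ on each such arc $J$. Then $u_n\to\nu$ weakly. Let
$(\Phi_n,\eta_n)$ be the coupling of Theorem~\ref{thm:ALS} for $u_n$, with
$\eta_n$ parameterized by $\psi_{u_n}$. We view $\Phi_n$ as an element of
$H^{-1}(\D)$. Both marginals converge in law, the second by
Theorem~\ref{thm:cont}, so the pairs are tight. After passing to a subsequence and
using Skorokhod's representation, we may assume that
$(\Phi_n,\eta_n)\to(\Phi,\eta)$ a.s. Here $\Phi$ is a zero-boundary GFF and $\eta$
has the law of $\eta_\nu$.

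Fix $s\geq0$, and write $K^n_s=\eta_n[0,t_n]$ and $K_s=\eta[0,t]$. Then
$t_n\to t$, because $\ell$ is continuous and is strictly increasing along $\eta$.
Let $f\in C_c^\infty(\D)$. Let $F$ be a bounded continuous function of a compact
set, vanishing on sets that meet $\supp f$. By~\eqref{eq:M},
\[
\E\big[e^{i(\Phi_n+u_n,f)}F(K_s^n)\big]=\E\big[M^{u_n}_{K_s^n}(f)\,F(K_s^n)\big].
\]
By Lemma~\ref{lem:M} and bounded convergence, the same identity holds for
$(\Phi,\nu,K_s)$. This is condition (b) of Lemma~\ref{lem:times}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:det}}

This subsection does not use Sections~\ref{sec:constr} and~\ref{sec:cont}. Recall
that $X=\Phi+\nu$. Definition~\ref{def:ll} describes $X$ only off the curve, so we
first check that the curve carries no further part of the field. The argument is
the thinness criterion of Sep\'ulveda~\cite{Sep}; see also \cite[Section~2]{ASW}.

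\begin{lemma}\label{lem:local}
Let $\eta$ be a level line of $X$ and $\tau$ a stopping time. Then
$K=\eta[0,\tau]$ is a local set of $X$, and $X_K$ is the function $\nu_K$,
extended by $0$ on $K$.
\end{lemma}

\begin{proof}
Let $z\in\D$ and $r<1-|z|$, and let $K'$ be $\eta$ stopped when it first comes
within $r$ of $z$. Computing the variance of $\xi_{z,r}$ by conditioning on $K'$
gives
\[
\E\big[\Delta_{\D,\D\setminus K'}(z)\big]=\Var\nu_{K'}(z)\le(\nu(z)+2\lambda)^2 .
\]
Use~\eqref{eq:koebe} and let $r\to0$. We find that $\E\log^+(1/\dist(z,\eta))$ is
locally bounded in $z$. Hence, as $\eps\to0$, the function
$p_\eps(z)=|\log\eps|\,\PP(\dist(z,\eta)\le3\eps)$ is locally uniformly bounded
and tends to $0$ pointwise.

Let $f\in C_c^\infty(\D)$. With a smooth partition of unity, write $f=\sum f_j$,
where $f_j$ is supported in the closed square $Q_j$ of side $2\eps$ centred at
$j\in\eps\mathbb Z^2$. Then $\E[(X,f_j)^2]\le C\eps^4|\log\eps|$. Let $g_\eps$ be
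the sum of those $f_j$ for which $Q_j$ meets $K$. By the Cauchy--Schwarz
inequality,
\[
\E|(X,g_\eps)|\le C\sum_{j:f_j\ne0}\eps^2\big(|\log\eps|\,\PP(Q_j\cap\eta\ne\emptyset)\big)^{1/2}
\le C'\int p_\eps(z)^{1/2}\,dz\longrightarrow0,
\]
where the integral is over a compact neighbourhood of $\supp f$ in $\D$. The
functions $f-g_\eps$ belong to $C_c^\infty(\D\setminus K)$, are determined by $K$,
and converge boundedly to $f$ off $K$. Apply Definition~\ref{def:ll} to them and
let $\eps\to0$. Given $K$, the variable $(X,f)$ is Gaussian with mean $(\nu_K,f)$
and variance $\iint fG_{\D\setminus K}f$. As $f$ is arbitrary, $X-\nu_K$ is
conditionally a zero-boundary GFF in $\D\setminus K$.
\end{proof}

\begin{lemma}[Minimum principle]\label{lem:min}
In the setting of Theorem~\ref{thm:union}, suppose that $h_A\ge0$ and
$h_{A'}\ge0$ a.s. Then $h\ge0$ a.s.
\end{lemma}

\begin{proof}
Put $U=\D\setminus A$ and $h^-=\max(-h,0)$. Fix $z\in\D$ and $r<1-|z|$, and let
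$B$ be an independent Brownian motion from $z$. Let $S$ and $S'$ be the first
times at which $B$ comes within $r$ of $A\cup\partial\D$ and of
$A'\cup\partial\D$. Let $\Omega_r=\{\dist(z,A\cup A')>r\}$. On $\Omega_r$, the
value $h(z)$ is the average of $h(B_{S\wedge S'})$ over $B$. Hence
\begin{equation}\label{eq:split}
\E[h^-(z);\Omega_r]\le\E[h^-(B_S);\Omega_r,\,S\le S']+\E[h^-(B_{S'});\Omega_r,\,S'\le S].
\end{equation}
We show that the first term tends to $0$ with $r$. By symmetry so does the second.
Then $h(z)\ge0$ a.s.\ on $\{z\in V\}$, and the lemma follows by taking $z$
rational.

Write $E=\Omega_r\cap\{S\le S'\}$, $w=B_S$, $\xi=\xi_{w,r}$ and
$\Delta=\Delta_{U,V}(w)$. Given $(A,X_A,B)$, on the event $\{S>0\}\supset E$, the
variable $\xi$ is Gaussian with mean $h_A(w)\ge0$ and some variance $v$, which is
a function of $(A,B)$. Given $(A,A',h,B)$, on $E$, it is Gaussian with mean $h(w)$
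and variance $v-\Delta$. So for every $\theta>0$,
\[
\E\big[e^{-\theta h(w)-\theta^2\Delta/2};E\big]
=\E\big[e^{-\theta\xi-\theta^2v/2};E\big]
\le\E\big[e^{-\theta h_A(w)};S>0\big]\le1 .
\]
With $y=-\theta h(w)-\theta^2\Delta/2$ we have
$\theta h^-(w)\le e^y+\theta^2\Delta/2$. Therefore
\begin{equation}\label{eq:theta}
\E[h^-(w);E]\le\frac1\theta+\frac\theta2\,\E[\Delta;E].
\end{equation}
On $E$, both $\partial U$ and $\partial V$ are at distance exactly $r$ from $w$.
By~\eqref{eq:koebe}, \eqref{eq:Delta} and the strong Markov property at $S$,
\[
\E[\Delta;E]\le C_0\,\PP(S\le S',\ \tau_V<\tau_U).
\]
If $\tau_V<\tau_U$, then $B[0,\tau_V]$ reaches $A'$ while staying at positive
distance from $A\cup\partial\D$, so $S'<S$ for all small $r$. Hence
$\E[\Delta;E]\to0$ as $r\to0$. In~\eqref{eq:theta}, let $r\to0$ and then
$\theta\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
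Let $\eta$ and $\eta'$ be level lines of $X$, conditionally independent given $X$.
Fix a closed disc $Q\subset\D$ with centre $z$ and radius $r$. Let $A=\eta$, and
let $A'$ be $\eta'$ stopped when it first hits $Q$. By Lemma~\ref{lem:local},
these are local sets with non-negative harmonic functions, so $h\ge0$ by
Lemma~\ref{lem:min}.

Consider the event $E=\{Q\subset O(\eta)\}$, which depends only on $A$.
By~\eqref{eq:nuK}, $h_A=0$ on $O(\eta)$. So on $E$, given $A$, the variable
$\xi=\xi_{z,r}$ is a centred Gaussian with some bounded variance $v$. Given
$(A,A',h)$, it is Gaussian with mean $h(z)$ and variance $v-\Delta$, where
$\Delta=\Delta_{\D\setminus A,V}(z)$. Comparing first moments gives
$\E[h(z);E]=0$, and so $h(z)=0$ a.s.\ on $E$. Comparing second moments then gives
$\E[\Delta;E]=0$. By the Schwarz lemma, $\Delta=0$ means that $A'$ misses
$O(\eta)$. In particular, a.s.\ on $E$, the curve $\eta'$ does not hit $Q$.

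Letting $Q$ range over rational discs, we see that $\eta'$ misses $O(\eta)$, so
$O(\eta)\subset O(\eta')$. By symmetry the two domains are equal, and $\eta=\eta'$
a.s. Take for $\eta'$ a conditionally independent copy of $\eta$. It follows that
the conditional law of $\eta$ given $\Phi$ is a point mass, so $\eta$ is
determined by $\Phi$. Any two level lines of $X$ are then conditionally
independent given $X$, so they coincide.
\end{proof}

\section{Remarks and an open question}

\begin{enumerate}
\item The last proof also gives monotonicity. Suppose $\nu'\le\nu$, and let $\eta$
and $\eta'$ be level lines of $\Phi+\nu$ and $\Phi+\nu'$. A stopped segment $K$ of
$\eta'$ is a local set of $\Phi+\nu$ with harmonic function
$\nu'_K+\nu-\nu'\ge0$. Hence $\eta'$ does not enter $O(\eta)$.
\item Condition~\eqref{eq:atoms} is used only in the second half of the proof of
Lemma~\ref{lem:null}. So Theorem~\ref{thm:coupling} holds whenever $\eta_\nu$
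a.s.\ misses the atoms of $\nu$. What happens when the curve can hit an atom is a
question raised in~\cite{LW}, and we do not answer it.
\end{enumerate}

\end{document}
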